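\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title[Reidemeister zeta functions beyond polycyclic groups]{Reidemeister zeta functions on linear, solvable and residually finite groups}
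\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20E45; Secondary: 20F16, 20H20, 20E26, 55M20}
\keywords{Reidemeister zeta function, tame endomorphism, linear group, solvable group, residually finite group}

\begin{document}

\begin{abstract}
We prove that the Reidemeister zeta function of a tame endomorphism is rational on every finitely generated linear group and on every finitely generated virtually solvable group. We also show that rationality fails for finitely generated residually finite groups, by constructing an elementary amenable example whose zeta function has a natural boundary. Finally, Tertooy's tamed Reidemeister number has no extension to finitely generated metabelian groups that keeps its zeta functions rational.
\end{abstract}

\maketitle

\section{Introduction}

An endomorphism $\varphi$ of a group $G$ defines an action of $G$ on itself, in which $h$ sends $g$ to $hg\varphi(h)^{-1}$. The orbits are the $\varphi$-twisted conjugacy classes, and their number $R(\varphi)$ is the \emph{Reidemeister number}. We call $\varphi$ \emph{tame} when all of its iterates have finite Reidemeister number. Its \emph{Reidemeister zeta function} is then the power series
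\[ R_\varphi(z) = \exp \sum_{n=1}^\infty \frac{R(\varphi^n)}{n} z^n. \]
When $\varphi$ is induced by a self-map $f$ of a compact polyhedron, $R(\varphi^n)$ counts the fixed point classes of $f^n$, including the empty ones. The basic question about $R_\varphi(z)$ is whether it is rational. Without finite generation it need not be, as multiplication by $2$ on $\ZZ[1/3]$ shows \cite{FZ}.

Rationality was established for finite groups by Fel'shtyn and Hill \cite{FH}, and for finitely generated, torsion-free, virtually nilpotent groups by Dekimpe and Dugardein \cite{DD}. Der\'e showed that a virtually polycyclic group with an injective tame endomorphism is virtually nilpotent \cite{De22}, and asked which groups admit such an endomorphism \cite[Question~1]{De}. Der\'e and Pengitore extended his result to finitely generated virtually solvable groups of finite abelian ranks \cite[Sec.~7]{DP}. Most recently, Tertooy proved rationality on all virtually polycyclic groups \cite{Te}. He did so for a \emph{tamed} Reidemeister number, which is always finite and equals $R(\varphi)$ whenever $R(\varphi)$ is finite, and he proposed extending it to larger classes of groups. Together, \cite{DP} and \cite{Te} give rationality of $R_\varphi(z)$ on finitely generated virtually solvable groups of finite abelian ranks. This uses algebraic hulls over $\QQ$, which are not available in infinite rank.

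In this paper we remove the restriction on the rank, and we also treat groups that are not solvable. Let $G$ be a finitely generated group that is virtually solvable, or linear over a commutative ring, or an extension of a virtually solvable group by such a linear group. We prove that for every tame $\varphi \in \End(G)$ some image $\varphi^j(G)$ is virtually nilpotent. Tertooy's theorem, applied to this image, then shows that $R_\varphi(z)$ is rational (Theorem~\ref{thm:main}). It is natural to expect the same for all finitely generated residually finite groups, but this is false. We construct such a group, which is moreover elementary amenable, with an injective tame endomorphism whose zeta function has a natural boundary (Theorem~\ref{thm:example}). Our positive result concerns tame endomorphisms only, and this is unavoidable: on one finitely generated linear metabelian group, no way of taming the Reidemeister number gives rational zeta functions (Proposition~\ref{prop:notaming}).

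Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:linear} reduces linear groups to solvable ones, and Section~\ref{sec:modules} proves the result on modules that reduces solvable groups to nilpotent ones. Rationality is deduced in Section~\ref{sec:rational}. Section~\ref{sec:irrational}, which can be read independently, contains the two counterexamples, and Section~\ref{sec:future} lists the cases that remain open.

\section{Preliminaries}
\label{sec:prelim}

We write $\NN = \{1,2,\ldots\}$ and $\NN_0 = \NN \cup \{0\}$. Conjugation by $g$ is denoted by $\iota_g$, and $G^m$ is the subgroup generated by the $m$-th powers in $G$. A subgroup $H$ is $\varphi$-invariant if $\varphi(H) \leq H$. In a finitely generated group, every finite index subgroup contains a fully invariant one. A group is \emph{linear} if it embeds in $\GL_d(B)$ for some commutative ring $B$. On an abelian group $A$, the number $R(\varphi)$ is the index of $(1-\varphi)A$.

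\subsection{Subgroups and quotients}

The next lemma is well known; see e.g.\ \cite[Sec.~2]{De} for (ii).

\begin{lemma}
\label{lem:basic}
Let $\varphi \in \End(G)$ and let $H \leq G$ be $\varphi$-invariant. If $H$ is normal, let $\bar\varphi$ be the induced endomorphism of $G/H$.
\begin{enumerate}[label=(\roman*)]
\item If $H$ is normal, then $R(\bar\varphi) \leq R(\varphi)$.
\item If $\varphi^j(G) \leq H$ for some $j$, then $R(\varphi|_H) = R(\varphi)$.
\item If $H$ is normal, then $R(\varphi|_H) \leq |\Fix(\bar\varphi)| \cdot R(\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is clear. Every $x$ is twisted conjugate to $\varphi(x)$, so in (ii) every class meets $H$. If $x,y \in H$ are twisted conjugate in $G$, then $\varphi^j(x)$ and $\varphi^j(y)$ are twisted conjugate in $H$, hence so are $x$ and $y$. For (iii), if $x = gy\varphi(g)^{-1}$ with $x,y \in H$, then $gH \in \Fix(\bar\varphi)$. So a class of $\varphi$ contains at most $|\Fix(\bar\varphi)|$ classes of $\varphi|_H$.
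\end{proof}

In particular, tameness passes to quotients and to invariant normal subgroups of finite index. We use the following theorem only for virtually nilpotent groups.

\begin{theorem}[Tertooy {\cite[Cor.~6.6]{Te}}]
\label{thm:tertooy}
If $\varphi$ is a tame endomorphism of a virtually polycyclic group, then $R_\varphi(z)$ is rational.
\end{theorem}

\subsection{Nilpotent groups and their modules}

\begin{definition}
An endomorphism $\sigma$ of a finitely generated nilpotent group $Q$ is \emph{regular} if the map it induces on the rational Mal'cev Lie algebra of $Q$ has no eigenvalue that is zero or a root of unity.
\end{definition}

Regularity passes to powers, to invariant subgroups and to quotients by invariant normal subgroups, and it implies that $\sigma(Q)$ has finite index. If $Q$ is torsion-free, then $\sigma$ is regular if and only if it is injective and tame, by the product formula \cite{Ro}. In that case $\Fix(\sigma^n) = 1$ for all $n \in \NN$.

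The group ring of a polycyclic group over a commutative Noetherian ring is Noetherian \cite{Ha54}. We also need generic freeness, and we recall the argument, which is due to Hall \cite{Ha59}.

\begin{lemma}
\label{lem:generic}
Let $R$ be a commutative Noetherian domain, $Q$ a polycyclic group and $A$ a finitely generated $RQ$-module. Then the localisation $A_f$ is a free $R_f$-module for some non-zero $f \in R$.
\end{lemma}
\begin{proof}
It suffices to find a well-ordered ascending series of $R$-submodules of $A$ with factors $R/I$, where $I$ ranges over a finite set of ideals. Indeed, we can then take $f$ in the product of the non-zero $I$. Such a series exists if $Q = 1$. Otherwise write $Q = \langle H,t\rangle$, where $H$ is the next term of a polycyclic series, and let $A_0$ be a finitely generated $RH$-submodule that generates $A$. Build $A$ by adding the modules $A_0, tA_0, t^{-1}A_0, t^2A_0, \ldots$ one at a time. Each factor is $R$-isomorphic to a quotient of $A_0$ by $A_0 \cap \sum_{i=1}^n t^iA_0$ or by $A_0 \cap \sum_{i=1}^n t^{-i}A_0$. As $A_0$ is Noetherian, only finitely many such $RH$-modules occur, and induction applies to each.
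\end{proof}

\section{Linear representations}
\label{sec:linear}

The goal of this section is the following result, which does not require tameness.

\begin{proposition}
\label{prop:linear}
Let $G$ be a finitely generated group, let $\varphi \in \End(G)$ with $R(\varphi) < \infty$, and let $\rho \colon G \to \GL_d(B)$ be a homomorphism, where $B$ is a commutative ring. Then $\rho(\varphi^j(G))$ is virtually solvable for some $j \in \NN$.
\end{proposition}

We study the finite quotients of $G$ on which $\varphi$ acts bijectively. The idea of producing them from periodic points of the representation scheme is due to Borisov and Sapir \cite{BS}. Let $\mathcal{N}$ be the set of finite index normal subgroups $N$ of $G$ with $\varphi^{-1}(N) = N$. For $N \in \mathcal{N}$, let $\varphi_N$ be the induced automorphism of $G/N$.

\begin{lemma}
\label{lem:finitequotients}
If $R(\varphi) < \infty$, there is an $H \in \mathcal{N}$ such that $H/N$ is solvable for every $N \in \mathcal{N}$ contained in $H$.
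\end{lemma}
\begin{proof}
We use two facts about finite groups. First, the Reidemeister number of an automorphism is the number of conjugacy classes it fixes \cite[Thm.~5]{FH}. By Brauer's permutation lemma, this is also the number of irreducible characters it fixes. Second, a non-abelian minimal normal subgroup of a finite group $X$ has a non-trivial irreducible character that extends to $X$ \cite{MT}. The second fact depends on the classification of finite simple groups.

By Lemma~\ref{lem:basic}(i), we can choose $H \in \mathcal{N}$ with $R(\varphi_H)$ maximal. Suppose that $H/N$ is not solvable, and put $X = (G/N) \rtimes \langle \varphi_N \rangle$. Then $X$ has a non-abelian chief factor inside $H/N$. After enlarging $N$, we may assume that this factor is a minimal normal subgroup $M/N$ of $X$. Extend a non-trivial irreducible character of $M/N$ to $X$, and restrict it to $G/N$. The result is irreducible, is fixed by $\varphi_N$, and does not factor through $G/H$. Hence $R(\varphi_N) > R(\varphi_H)$, a contradiction.
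\end{proof}

Let $\sigma$ be an endomorphism of a commutative ring. A maximal ideal $\mm$ is \emph{periodic} if $\sigma^{-n}(\mm) = \mm$ for some $n \in \NN$.

\begin{lemma}
\label{lem:periodic}
Let $\sigma$ be an endomorphism of a finitely generated commutative ring $\OO$. There is a $j \in \NN$ such that $\sigma^j(x)$ is nilpotent for every $x$ that lies in all periodic maximal ideals.
\end{lemma}
\begin{proof}
We use the following consequence of a theorem of Hrushovski: a dominant self-map of a scheme of finite type over $\overline{\FF}_p$ has a Zariski dense set of periodic points \cite[Cor.~0.4]{Va}.

The preimages of the nilradical under $\sigma, \sigma^2, \ldots$ form an ascending chain, which stabilises at an ideal $J$. Given $x \notin J$, we must find a periodic maximal ideal not containing $x$. The ring $\OO/J$ is reduced and $\sigma$ is injective on it, so $\sigma^{-1}$ permutes its minimal primes. Pass to a power of $\sigma$ and to the quotient by a minimal prime not containing $x$. We may thus assume that $\OO$ is a domain, $\sigma$ is injective and $x \neq 0$.

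We claim that for some prime $p$, the self-map of $\Spec(\OO/p\OO)$ is dominant and $x$ is not nilpotent modulo $p$. This is clear if $\OO$ has positive characteristic. Otherwise, by Chevalley's theorem, the image of the self-map of $\Spec \OO$ contains the open set $\{f \neq 0\}$ for some non-zero $f \in \OO$. By generic freeness for finitely generated $\ZZ$-algebras, there is a $p$ such that $p\OO \neq \OO$ and $\OO/fx\OO$ has no $p$-torsion. Then $fx$ is not a zero divisor modulo $p$, which proves the claim.

Dominance is preserved on extending scalars to $\overline{\FF}_p$. So there is a homomorphism $\pi \colon \OO \to \overline{\FF}_p$ with $\pi(x) \neq 0$ and $\pi\sigma^n = \pi$ for some $n \in \NN$. Its kernel is the required ideal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We may assume that $\rho \colon G \to \GL_d(\OO)$ is the universal representation of degree $d$. Here $\OO$ is the commutative ring generated by the entries of generic matrices for the generators of $G$ and their inverses, subject to the relations of $G$. It is finitely generated. By universality, there is a $\sigma \in \End(\OO)$ with $\rho\varphi = \sigma\rho$, where $\sigma$ acts entrywise. Take $H$ from Lemma~\ref{lem:finitequotients} and $j$ from Lemma~\ref{lem:periodic}.

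Let $\mm$ be a maximal ideal with $\sigma^{-n}(\mm) = \mm$, and let $N_\mm$ be the kernel of $\rho$ modulo $\mm$. The field $\OO/\mm$ is finite and $\varphi^{-n}(N_\mm) = N_\mm$, so
\[ H \cap \bigcap_{i=0}^{n-1} \varphi^{-i}(N_\mm) \in \mathcal{N}. \]
Hence the image of $H$ in $\GL_d(\OO/\mm)$ is solvable. By Zassenhaus' theorem \cite[Ch.~3]{We}, its derived length is at most some $l$ that depends only on $d$. So for $h \in H^{(l)}$, the entries of $\rho(h) - I$ lie in every periodic maximal ideal, and those of $\rho(\varphi^j(h)) - I$ are nilpotent. The matrices congruent to $I$ modulo the nilradical form a nilpotent group. Therefore $\rho(\varphi^j(H))$ is solvable.
\end{proof}

\begin{corollary}
\label{cor:FT}
A finitely generated linear group that has an injective endomorphism with finite Reidemeister number is virtually solvable.
\end{corollary}

For automorphisms, this is the linear case of a conjecture of Fel'shtyn and Troitsky on finitely generated residually finite groups \cite{FT}. We claim no novelty for that case; Lemma~\ref{lem:periodic} is needed because $\varphi$ may fail to be surjective.

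\section{Tame modules over nilpotent groups}
\label{sec:modules}

Throughout this section, $Q$ is a finitely generated nilpotent group and $\sigma \in \End(Q)$ is regular.

\begin{definition}
A \emph{tame module} is a finitely generated $\ZZ Q$-module $A$ with an additive map $\varphi \colon A \to A$ such that $\varphi(qa) = \sigma(q)\varphi(a)$ for all $q \in Q$ and $a \in A$, and such that $A/(1-\varphi^n)A$ is finite for all $n \in \NN$.
\end{definition}

\begin{proposition}
\label{prop:module}
Let $(A,\varphi)$ be a tame module with $\varphi$ injective. Then $A$ is a finitely generated abelian group, and a finite index subgroup of $Q$ acts nilpotently on $A$.
\end{proposition}

The proof comes at the end of the section. Most of the work concerns modules of prime exponent $p$, which we view as modules over the group algebra of a central subgroup of $Q$.

\subsection{Invariant ideals}

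In this subsection and the next, $Z$ is a free abelian group of rank $d \geq 1$, and $\sigma$ is a regular endomorphism of $Z$ all of whose powers act irreducibly on $Z \otimes \QQ$. Let $R = \FF_p Z$, with field of fractions $K$, and extend $\sigma$ to both.

Our first lemma is a version for endomorphisms of a theorem of Bergman \cite{Be}, from whom we take the use of valuations.

\begin{lemma}
\label{lem:bergman}
Every non-zero ideal $I$ of $R$ with $\sigma(I) \subseteq I$ has finite index.
\end{lemma}
\begin{proof}
Otherwise $R/P$ is infinite for some prime ideal $P \supseteq I$. Some element of $Z$ is then transcendental over $\FF_p$ in $R/P$. So the field of fractions of $R/P$ has a real valuation that restricts to a non-zero homomorphism $w \colon Z \to \mathbb{R}$.

Fix a non-zero $f \in I$. For each $n$, the element $\sigma^n(f)$ vanishes in $R/P$, so two of its terms have the same valuation. Thus $w(\sigma^n(y^{-1}y')) = 0$ for some distinct $y,y'$ in the support of $f$. Colour $n$ by the pair $(y,y')$. By van der Waerden's theorem, there are $a,b \in \NN$ and a non-trivial $u \in Z$ with $w(\sigma^{a+bi}(u)) = 0$ for $0 \leq i < d$. By Cayley--Hamilton, these $d$ elements span a non-zero $\sigma^b$-invariant subspace of $Z \otimes \QQ$. Irreducibility gives $w = 0$, a contradiction.
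\end{proof}

\begin{lemma}
\label{lem:fixedideal}
For every non-zero $f \in R$, there is a maximal ideal $\mm$ of $R$ with $\sigma(\mm) \subseteq \mm$ and $f \notin \mm$.
\end{lemma}
\begin{proof}
Write $Z$ additively, and let $q$ be a large power of $p$. Since $\det(q-\sigma) \equiv \pm\det\sigma \pmod q$, the Sylow $p$-subgroup of $Z/(q-\sigma)Z$ has order $p^c$ with $c$ independent of $q$. Let $Z_q$ be the quotient by this Sylow subgroup. If $u \in Z$ vanishes in $Z_q$, then $p^cu \in (q-\sigma)Z$. Non-zero vectors of $(q-\sigma)Z$ have length at least $q - \|\sigma\|$, so for large $q$ the support of $f$ maps injectively to $Z_q$. Hence $f$ is non-zero in $\FF_pZ_q$. This ring is a product of fields, and $\sigma$ acts on it as the $q$-th power map, so all its maximal ideals are invariant.
\end{proof}

\subsection{Modules of finite rank}

Let $\lambda \in \CC$ be an eigenvalue of $\sigma$, and choose a non-zero homomorphism $\ell_\lambda \colon Z \to \CC$ with $\ell_\lambda \sigma = \lambda \ell_\lambda$. For $\zeta \in \CC$ with $|\zeta| = 1$ and $f \in R$, let $\deg_\zeta f$ be the maximum of $\operatorname{Re}(\zeta\ell_\lambda(z))$ over the support of $f$, with $\deg_\zeta 0 = -\infty$. This is additive on products, so it extends to $K$. For a fixed non-zero element of $K$, it is bounded uniformly in $\zeta$. For $b = (b_1,\ldots,b_r) \in K^r$, put
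\[ \|b\|_\lambda = \sup_{|\zeta|=1} \max_i \deg_\zeta b_i. \]
If $b \in R^r$, this is the maximum of $|\ell_\lambda(z)|$ over the support of $b$. For a fixed $U \in \GL_r(K)$ and a fixed non-zero $a \in K^r$, and for all $b,b' \in K^r$ and $z \in Z$, we have
\begin{equation}
\label{eq:degree}
\begin{aligned}
\|b+b'\|_\lambda &\leq \max(\|b\|_\lambda,\|b'\|_\lambda), & \|\sigma(b)\|_\lambda &= |\lambda|\,\|b\|_\lambda,\\
\|Ub\|_\lambda &= \|b\|_\lambda + O(1), & \|za\|_\lambda &= |\ell_\lambda(z)| + O(1).
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:finiterank}
Let $r \geq 1$ and $U \in \GL_r(K)$, and define $\varphi(b) = U\sigma(b)$ on $K^r$. Let $A$ be a non-zero $\varphi$-invariant $R$-submodule of $R_f^r$, for some non-zero $f \in R$. Then $A/(1-\varphi)A$ is infinite.
\end{lemma}
\begin{proof}
Suppose that it is finite.

\step{1} We show that $\sigma(Z) = Z$. If not, choose $z_0 \in Z \setminus \sigma(Z)$ and an eigenvalue $\lambda$ with $|\lambda| > 1$. For all $a,b \in K^r$ we have
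\[ \|\sigma(b) + z_0\sigma(a)\|_\lambda = \max(\|\sigma(b)\|_\lambda, \|z_0\sigma(a)\|_\lambda). \]
Indeed, after multiplication by $\sigma(g)$, where $g$ is a common denominator, the two summands have disjoint supports. So the equality holds for each $\deg_\zeta$.

The elements $a \in A$ with $z_0\varphi(a) \in (1-\varphi)A$ form a subgroup $A_0$ of finite index. If $z_0\varphi(a) = b - \varphi(b)$, then $U^{-1}b = \sigma(b) + z_0\sigma(a)$, so by \eqref{eq:degree}
\[ |\lambda| \max(\|b\|_\lambda, \|a\|_\lambda) \leq \|b\|_\lambda + O(1). \]
This bounds $\|b\|_\lambda$ from above, and then also $\|a\|_\lambda$. Thus $\|\cdot\|_\lambda$ is bounded above on $A_0$, hence on $A$. This contradicts the last formula in \eqref{eq:degree}.

\step{2} We bound the denominators in $A$. Since $\sigma$ is a regular automorphism, $d \geq 2$. Let $\mathcal{P}$ be the set of height one primes $P$ of $R$ whose valuation $v_P$ is unbounded below on the coordinates of elements of $A$. All of them contain $f$, so $\mathcal{P}$ is finite. Taking minima over the coordinates, $v_{\sigma(P)}(\varphi(a)) = v_P(a) + O(1)$, so $\sigma(\mathcal{P}) \subseteq \mathcal{P}$. Any $P \in \mathcal{P}$ is therefore invariant under a power of $\sigma$, and has finite index by Lemma~\ref{lem:bergman}. But $R/P$ has dimension $d - 1 \geq 1$, so $\mathcal{P}$ is empty. As $R$ is a unique factorisation domain, $gA \subseteq R^r$ for some non-zero $g \in R$. Replacing $A$ by $gA$ and $U$ by $g\sigma(g)^{-1}U$, we may assume that $A \subseteq R^r$.

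\step{3} We compare two degrees. Since $\det\sigma = \pm1$, Kronecker's theorem gives eigenvalues $\lambda,\mu$ with $|\lambda| > 1 > |\mu|$. Choose $z \in Z$ such that $s = |\ell_\lambda(z)|$ and $t = |\ell_\mu(z)|$ are both positive, and choose a non-zero $a \in A$. For some $i$ and infinitely many $j \in \NN$, there is a $b_j \in A$ with
\[ z^ja - z^ia = b_j - \varphi(b_j). \]
By \eqref{eq:degree},
\begin{align*}
|\lambda|\,\|b_j\|_\lambda &\leq \max(\|b_j\|_\lambda, js) + O(1),\\
\|b_j\|_\mu &\leq \max(|\mu|\,\|b_j\|_\mu, jt) + O(1).
\end{align*}
Hence $\|b_j\|_\lambda \leq js/|\lambda| + O(1)$ and $\|\varphi(b_j)\|_\mu \leq |\mu|jt + O(1)$. Let $y$ be in the support of $a$. For large $j$, the first bound excludes $z^jy$ from the support of $b_j$, and the second excludes it from the support of $\varphi(b_j)$. But it lies in the support of $z^ja - z^ia$, a contradiction.
\end{proof}

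\subsection{Modules of prime exponent}

We return to a nilpotent group $Q$ with a regular endomorphism $\sigma$.

\begin{lemma}
\label{lem:charp}
Let $(A,\varphi)$ be a tame module with $pA = 0$ for a prime $p$. Then $\varphi^j(A)$ is finite for some $j \in \NN$.
\end{lemma}
\begin{proof}
We use induction on the Hirsch length of $Q$, the case of finite $Q$ being trivial. We may replace $Q$ by an invariant subgroup of finite index, and $(\sigma,\varphi)$ by a power. So assume that $Q$ is torsion-free and non-trivial. Its centre is $\sigma$-invariant, since $\sigma$ extends to an automorphism of the Mal'cev completion. Among the non-trivial central subgroups that are invariant under some power of $\sigma$, choose $Z$ of least rank, and pass to that power. Then all powers of $\sigma$ act irreducibly on $Z \otimes \QQ$. Let $R = \FF_pZ$ and $K$ be as above. By Lemma~\ref{lem:basic}(ii), we may also replace $(Q,A)$ by
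\begin{equation}
\label{eq:replace}
(Z\sigma^j(Q),\, R\varphi^j(A))
\end{equation}
for any $j$.

\step{1} We make $\varphi$ injective after extension of scalars. Let $L$ be the direct limit of the system $K \to K \to \cdots$ whose maps are $\sigma$. This is a field containing $K$, to which $\sigma$ extends as an automorphism. The space $V = L \otimes_R A$ is a finitely generated $LQ$-module, and it carries the map $\Phi = \sigma \otimes \varphi$. The kernels of the powers of $\Phi$ are $LQ$-submodules, so they stabilise. Hence $\Phi$ is injective on $\Phi^j(V) = L \otimes_R R\varphi^j(A)$ for some $j$. Using \eqref{eq:replace}, we may assume that $\Phi$ is injective on $V$.

\step{2} Suppose that $V = 0$. Then $A$ is $R$-torsion, and it is killed by a single non-zero $f \in R$, because it is finitely generated and $Z$ is central. The ideals $(f,\sigma(f),\ldots,\sigma^j(f))$ stabilise at an ideal $I$ with $\sigma(I) \subseteq I$, which has finite index by Lemma~\ref{lem:bergman}. For large $j$, this ideal kills $R\varphi^j(A)$. So some $Z^m$ acts trivially on $R\varphi^j(A)$, which is thus a tame module for $Z\sigma^j(Q)/Z^m$. This group has smaller Hirsch length, and we are done by induction.

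\step{3} Suppose that $V \neq 0$; we will reach a contradiction. Factoring out the $R$-torsion of $A$ does not change $V$, so assume that $A$ is torsion-free over $R$. Let $R \otimes_\sigma A$ be the extension of scalars along $\sigma \colon R \to R$. Consider the sequence of $R$-modules
\begin{equation}
\label{eq:linearisation}
0 \to R \otimes_\sigma A \to A \to C \to 0,
\end{equation}
where $c \otimes a \mapsto c\varphi(a)$ and $C = A/R\varphi(A)$. We check that it is exact on the left. Let $z_1,\ldots,z_s$ be a transversal of $\sigma(Z)$ in $Z$, so that every element of $R \otimes_\sigma A$ has the form $\sum z_i \otimes a_i$. If $\sum z_i\varphi(a_i) = 0$, then $\Phi$ kills $\sum \sigma^{-1}(z_i) \otimes a_i \in V$, so this element is zero. The $\sigma^{-1}(z_i) \in L$ are linearly independent over $K$, hence all $a_i$ vanish.

The module $C$ is finitely generated over $Z\sigma(Q)$, which has finite index in $Q$. By Lemma~\ref{lem:generic}, both $A_f$ and $C_f$ are free over $R_f$ for some non-zero $f \in R$. Choose $\mm$ as in Lemma~\ref{lem:fixedideal}. Then $\Tor_1^R(R/\mm,C) = 0$, so \eqref{eq:linearisation} remains exact modulo $\mm$. As $\sigma$ induces an automorphism of the finite field $R/\mm$, the map $a \mapsto 1 \otimes a$ identifies $A/\mm A$ with $(R/\mm) \otimes_\sigma A$. Therefore $\varphi$ is injective on $A/\mm A$. This is a tame module for $Q/Z^m$, where $m = |R/\mm| - 1$, so it is finite by induction. Hence $A_f$ has finite rank $r \geq 1$.

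Identify $K \otimes_R A$ with $K^r$. The group $Q$ acts $K$-linearly on it, and both $Q$ and the module $A$ are finitely generated. So $A \subseteq R_g^r$ for some non-zero $g \in R$. Moreover, $\varphi(a) = U\sigma(a)$ for a matrix $U$ over $K$, which is invertible because $\Phi$ is injective. Lemma~\ref{lem:finiterank} now contradicts tameness.
\end{proof}

\subsection{Proof of the proposition}

\begin{proof}[Proof of Proposition~\ref{prop:module}]
We treat the torsion-free part first.

\step{1} Suppose that $A$ is torsion-free. The quotient $A/\varphi(A)$ is a finitely generated module over $\ZZ[\sigma(Q)]$. By Lemma~\ref{lem:generic}, there are an $N \in \NN$ and a prime $p \nmid N$ such that $A[1/N]$ is free over $\ZZ[1/N]$ and $A/\varphi(A)$ has no $p$-torsion. Then $\varphi$ is injective on $A/pA$, which is finite by Lemma~\ref{lem:charp}. So $A$ has finite rank $r$.

Let $\rho$ be the representation of $Q$ on $\CC \otimes A$. By the Lie--Kolchin--Mal'cev theorem \cite[Ch.~3]{We}, it is triangularisable on some $Q^m$. The map $\varphi$ is an isomorphism from $\rho$ to $\rho\sigma$, so $\chi \mapsto \chi\sigma$ permutes the diagonal characters of $Q^m$. Hence each of them satisfies $\chi\sigma^n = \chi$ for some $n \in \NN$. It then factors through the cokernel of $1-\sigma^n$ on the abelianisation of $Q^m$, which is finite by regularity. So a finite index subgroup $Q_1$ acts unipotently. If $I$ is the augmentation ideal of $\ZZ Q_1$, then $A$ is finitely generated over $\ZZ Q_1/I^r$, and hence over $\ZZ$.

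\step{2} In general, let $T$ be the torsion subgroup of $A$. It has finite exponent, as $A$ is Noetherian. Step~1 applies to $A/T$, so it suffices to show that $T$ is finite. On the finitely generated abelian group $A/T$, each $1-\varphi^n$ has finite cokernel, hence finite kernel. So $T$ is tame by Lemma~\ref{lem:basic}(iii).

We use induction on the exponent of $T$. Let $p$ be a prime dividing it, and let $T[p]$ be the subgroup killed by $p$. The map $\varphi$ is injective on $T/T[p]$, so this quotient is finite by induction. Then $T[p]$ is tame by Lemma~\ref{lem:basic}(iii), and finite by Lemma~\ref{lem:charp}.
\end{proof}

\section{Rationality of the Reidemeister zeta function}
\label{sec:rational}

We first apply Proposition~\ref{prop:module} along the derived series.

\begin{proposition}
\label{prop:solvable}
A finitely generated virtually solvable group $G$ with an injective tame endomorphism $\varphi$ is virtually nilpotent.
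\end{proposition}
\begin{proof}
Passing to a fully invariant subgroup of finite index, we may assume that $G$ is solvable. We use induction on its derived length. Let $A_0$ be the last non-trivial term of the derived series, and let $A = \bigcup_j \varphi^{-j}(A_0)$. This is an ascending union of normal subgroups, which are abelian because $\varphi$ is injective. The endomorphism $\sigma$ induced on $Q = G/A$ is injective and tame, so $Q$ is virtually nilpotent by induction.

Passing once more to an invariant normal subgroup of finite index, we may assume that $Q$ is torsion-free and nilpotent. Then $\sigma$ is regular. As $Q$ is finitely presented, $A$ is a finitely generated $\ZZ Q$-module. It is tame by Lemma~\ref{lem:basic}(iii), since $\Fix(\sigma^n) = 1$ for all $n$. By Proposition~\ref{prop:module}, a finite index subgroup of $Q$ acts nilpotently on $A$, and its preimage in $G$ is nilpotent.
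\end{proof}

\begin{theorem}
\label{thm:main}
Let $G$ be a finitely generated group that has a virtually solvable normal subgroup with linear quotient, and let $\varphi \in \End(G)$ be tame. Then $\varphi^j(G)$ is virtually nilpotent for some $j \in \NN$, and $R_\varphi(z)$ is rational. In particular, this holds for all finitely generated linear groups and all finitely generated virtually solvable groups.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:linear}, some $G_1 = \varphi^i(G)$ has virtually solvable image in the linear quotient, so $G_1$ is virtually solvable. By Lemma~\ref{lem:basic}(ii), $\varphi$ is tame on $G_1$. Let $N$ be the union of the kernels of the powers of $\varphi|_{G_1}$. The endomorphism induced on $G_1/N$ is injective and tame, so $G_1/N$ is virtually nilpotent by Proposition~\ref{prop:solvable}. It is therefore finitely presented, so $N$ is the normal closure of a finite set, and is the kernel of a single power $\varphi^k|_{G_1}$. Thus $\varphi^{i+k}(G) \cong G_1/N$ is virtually nilpotent.

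By Lemma~\ref{lem:basic}(ii), $\varphi$ has the same zeta function as its restriction to $\varphi^{i+k}(G)$. The latter is rational by Theorem~\ref{thm:tertooy}.
\end{proof}

\begin{corollary}
Let $f$ be a self-map of a compact connected polyhedron whose fundamental group is linear or virtually solvable. If the Reidemeister zeta function of $f$ is defined, then it is rational.
\end{corollary}

\begin{remark}
By Theorem~\ref{thm:main}, a finitely generated linear or virtually solvable group with an injective tame endomorphism is virtually nilpotent. For these groups, Der\'e's question \cite[Question~1]{De} therefore reduces to the virtually nilpotent case.
\end{remark}

\section{Irrational zeta functions}
\label{sec:irrational}

Finitely generated linear groups are residually finite, and virtually solvable groups are elementary amenable. We now show that Theorem~\ref{thm:main} fails for a group with both of these weaker properties. Call a positive integer \emph{smooth} if it has no prime factor greater than $5$, and let $n^*$ be the largest smooth divisor of $n$.

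\begin{theorem}
\label{thm:example}
There is a finitely generated, residually finite group $G$, which is an extension of a locally finite group by $\ZZ$, with an injective endomorphism $\psi$ such that
\[ R(\psi^n) = 2^n - 2 + 60^{\,n-n^*} \]
for all $n \in \NN$. The circle $|z| = 1/60$ is a natural boundary for $R_\psi(z)$.
\end{theorem}

We first produce the term $60^{n-n^*}$ on a countable group $S$, and then build a finitely generated group around $S$. As in the embedding theorem of B.~H.~Neumann and H.~Neumann \cite{NN}, countably many elements are encoded in two functions on $\ZZ$ and recovered as commutators. Here the encoded elements depend on the two functions themselves, so these must be defined recursively.

\subsection{A group of sequences}

Let $E$ be the alternating group $A_5$. It has order $60$ and exponent $30$, and each of its elements is a commutator. Let $\hat S = E^{\NN_0}$, with the shift
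\[ \theta(s_0,s_1,\ldots) = (1,s_0,s_1,\ldots). \]
Let $S \leq \hat S$ consist of the sequences that are eventually periodic with a smooth period. Shifts on restricted powers of a finite group, whose zeta functions are rational, appear in \cite[Sec.~7]{FTZ}.

\begin{lemma}
\label{lem:sequences}
For every $n \in \NN$, we have $R(\theta^n|_S) = 60^{n-n^*}$.
\end{lemma}
\begin{proof}
Put $\tau(h) = h\theta^n(h)^{-1}$. The equation $\tau(h) = s$ says that $h_m = s_mh_{m-n}$, with $h_m = 1$ for $m<0$, so $\tau$ is a bijection of $\hat S$. Since $\tau(uh) = u\tau(h)\theta^n(u)^{-1}$, the twisted conjugacy classes in $S$ correspond to the cosets $Sh$ in $\tau^{-1}(S)$. Let $P$ be the group of $n$-periodic sequences. Then $S \cap P$ consists of the $n^*$-periodic sequences and has index $60^{n-n^*}$ in $P$. So it suffices to show that $\tau^{-1}(S) = SP$.

If $h \in P$, then $\tau(h)$ has finite support, so $SP \subseteq \tau^{-1}(S)$. Conversely, let $s = \tau(h)$ have smooth eventual period $l$. For large $m$, the element $\mu = s_{m+ln} \cdots s_{m+2n}s_{m+n}$ satisfies $h_{m+kln} = \mu^kh_m$ for all $k \in \NN$. Hence $h$ has eventual period $30ln = l'n'$, where $l' = 30ln^*$ is smooth and $n' = n/n^*$ is coprime to $l'$.

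Choose $\omega \in \NN$ with $\omega \equiv 1 \pmod{l'}$ and $\omega \equiv 0 \pmod{n'}$, and put $u_m = h_{\omega m}$. Then $u$ has eventual period $l'$, so $u \in S$. Since $\omega m \equiv m \pmod l$ and $\omega n \equiv n \pmod{l'n'}$, we have $u_m = s_mu_{m-n}$ for large $m$. So $u^{-1}h$ is eventually $n$-periodic, and $h \in SP$.
\end{proof}

\subsection{The construction}

Let $\hat W$ be the group of all functions $\ZZ \to \hat S$, and let $W$ be the subgroup of functions with values in $S$. We identify $s \in S$ with a constant function. The $m$-th \emph{layer} of $f \in \hat W$ is the function $\ZZ \to E$, $x \mapsto f(x)_m$. Let an infinite cyclic group $\langle a \rangle$ act by $(afa^{-1})(x) = f(x-1)$. The formulas
\[ \psi(a) = a^2, \qquad \psi(f)(2x) = \theta(f(x)), \qquad \psi(f)(2x+1) = 1 \]
define an injective endomorphism of $\hat W \rtimes \langle a \rangle$ that preserves $W$.

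For $n \in \NN$, $0 \leq e \leq 2^n-2$ and $f,f' \in W$, put $\alpha = \iota_{a^e}\psi^n$ and consider the equation
\begin{equation}
\label{eq:conjugator}
h = f\,\alpha(h)\,f'^{-1}.
\end{equation}

\begin{lemma}
\label{lem:solution}
Equation \eqref{eq:conjugator} has a unique solution $h \in \hat W$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If layers $0,\ldots,m$ of $f$ and $f'$ are periodic, so is layer $m$ of $h$.
\item The value $h(x)$ depends only on the values of $f$ and $f'$ on $[-|x|,|x|]$.
\item We have $h(x) \in S$, except possibly when $e = x = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equation reads
\[ h(x) = f(x)\,\theta^n\bigl(h((x-e)/2^n)\bigr)\,f'(x)^{-1}, \]
where the middle factor is omitted if $(x-e)/2^n \notin \ZZ$. It can be solved uniquely, layer by layer, which gives (i). Now iterate the map $x \mapsto (x-e)/2^n$. As long as the values are integers, their absolute values do not increase, which gives (ii). They remain integers forever only if $(1-2^n)x - e$ is divisible by all powers of $2$, and this forces $e = x = 0$. In all other cases $h(x)$ is a finite product of elements of $S$.
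\end{proof}

\begin{lemma}
\label{lem:construction}
There are $b,c \in W$, all of whose layers are periodic, such that the $\psi$-invariant group
\[ G = \langle a,\ \psi^j(b),\ \psi^j(c) \mid j \in \NN_0 \rangle \]
is finitely generated and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $s \in S$, we have $\psi^j(s) \in G$ for all large $j$.
\item If $f,f' \in G \cap W$ and the solution of \eqref{eq:conjugator} satisfies $h(0) \in S$, then $h \in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
We list the elements to be encoded, define $b$ and $c$, and then recover the elements.

\step{1} Every formal product $u$ of symbols $a^i\psi^j(b)^{\pm1}a^{-i}$ and $a^i\psi^j(c)^{\pm1}a^{-i}$ defines a map $u \colon W^2 \to W$ in the variables $b,c$. Let $F_1(b,c) = b$ and $F_2(b,c) = c$. Let $F_3,F_4,\ldots$ enumerate the following countably many maps $W^2 \to W$:
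\begin{itemize}
\item for each $s \in S$, the constant map with value $s$;
\item for each $u,u',n,e$, the map that sends $(b,c)$ to the solution $h$ of \eqref{eq:conjugator} with $f = u(b,c)$ and $f' = u'(b,c)$ if $h(0) \in S$, and to $1$ otherwise.
\end{itemize}
By Lemma~\ref{lem:solution}, there are constants $C_k \geq 0$ such that $F_k(b,c)(x)$ depends only on the values of $b$ and $c$ at integers of absolute value at most $|x| + C_k$. Also, if layers $0,\ldots,m$ of $b$ and $c$ are periodic, then so is layer $m$ of $F_k(b,c)$.

\step{2} Choose maps $\beta,\gamma \colon E \to E$ with $[\beta(g),\gamma(g)] = g$ for all $g \in E$, and with $\beta(1) = \gamma(1) = 1$. Applied coordinatewise, they preserve $S$. Choose even integers $0 \leq r_1 < r_2 < \cdots$ such that $p_k = 2^{r_k}$ exceeds $C_k$, and put $N_k = r_k+2$. For $k \in \NN$ and $x \in \ZZ$, set
\begin{equation}
\label{eq:recursion}
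\begin{aligned}
b\bigl(p_k(4x+1)\bigr) &= \beta\bigl(\theta^{N_k}(F_k(b,c)(x))\bigr),\\
c\bigl(p_k(4x-1)\bigr) &= \gamma\bigl(\theta^{N_k}(F_k(b,c)(x))\bigr),
\end{aligned}
\end{equation}
and let $b$ and $c$ equal $1$ at all other integers. The arguments on the left determine $k$ and $x$, and
\[ |p_k(4x \pm 1)| \geq p_k(|x|+1) > |x| + C_k. \]
So \eqref{eq:recursion} defines $b,c \in W$ by recursion on the absolute value of the argument.

Layer $m$ of $b$ and $c$ involves only the finitely many $k$ with $N_k \leq m$, and for these only layer $m - N_k$ of $F_k(b,c)$. By induction on $m$, all layers of $b$ and $c$ are periodic.

\step{3} We claim that
\begin{equation}
\label{eq:extraction}
[a^{-p_k}ba^{p_k},\, a^{p_k}ca^{-p_k}] = \psi^{N_k}(F_k(b,c)).
\end{equation}
The left-hand side has value $[b(x+p_k),c(x-p_k)]$ at $x$. If this is non-trivial, then $x+p_k = p_i(4y+1)$ and $x-p_k = p_j(4y'-1)$ for some $i,j,y,y'$, so
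\[ 2p_k = p_i(1+4y) + p_j(1-4y'). \]
The $2$-adic valuation of $2p_k$ is odd. That of the right-hand side is even if $i \neq j$, and equals $r_i+1$ if $i = j$. Hence $i=j=k$ and $x \in 4p_k\ZZ = 2^{N_k}\ZZ$. On this subgroup, \eqref{eq:extraction} follows from \eqref{eq:recursion}.

For $k = 1,2$, equation \eqref{eq:extraction} shows that $\psi^{N_1}(b)$ and $\psi^{N_2}(c)$ lie in $\langle a,b,c \rangle$. So $G$ is generated by $a$ and the $\psi^j(b),\psi^j(c)$ with $j < N_2$. Property (i) also follows from \eqref{eq:extraction}. For (ii), every element of $G \cap W$ has the form $u(b,c)$, so $h = F_k(b,c)$ for some $k$. Thus $\psi^j(h) \in G$ for all large $j$. Since $\alpha^j$ is $\psi^{nj}$ followed by conjugation by a power of $a$, also $\alpha^j(h) \in G$ for large $j$. Applying $\alpha^{j-1}$ to \eqref{eq:conjugator} shows that $\alpha^j(h) \in G$ implies $\alpha^{j-1}(h) \in G$. Hence $h \in G$.
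\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $G = (G \cap W) \rtimes \langle a \rangle$ be the group of Lemma~\ref{lem:construction}, and write $\psi$ for the restriction to $G$.

\step{1} The group $G \cap W$ lies in a Cartesian power of the finite group $E$, so it is locally finite. Taking the $m$-th layer defines a homomorphism $G \to E^\ZZ \rtimes \langle a \rangle$. As $G$ is finitely generated and the layers are periodic, its image lies in $E^{\ZZ/N\ZZ} \rtimes \langle a \rangle$ for some $N$, and is virtually cyclic. These homomorphisms separate the elements of $G$, so $G$ is residually finite.

\step{2} We count the $\psi^n$-twisted conjugacy classes. Twisted conjugation by $ha^i$, with $h \in G \cap W$, changes the exponent of $a$ by $i(1-2^n)$. So each class contains an element $fa^e$ for exactly one $e \in \{0,\ldots,2^n-2\}$. Moreover, $fa^e$ and $f'a^e$ lie in the same class if and only if the solution $h$ of \eqref{eq:conjugator} lies in $G$. By Lemma~\ref{lem:construction}(ii), this is equivalent to $h(0) \in S$.

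For $e \neq 0$ this always holds, which gives $2^n-2$ classes. For $e = 0$, the value $h(0)$ is the unique solution in $\hat S$ of $h(0) = f(0)\theta^n(h(0))f'(0)^{-1}$. So $h(0) \in S$ exactly when $f(0)$ and $f'(0)$ are $\theta^n$-twisted conjugate in $S$. Every class of $S$ occurs: for large $j$, the function $\psi^{nj}(s)$ lies in $G$, and its value $\theta^{nj}(s)$ at $0$ is in the class of $s$. Lemma~\ref{lem:sequences} now gives the formula for $R(\psi^n)$.

\step{3} We locate the singularities. For smooth $d$, put $c_d = \sum_{k \mid d} \mu(k)60^{-d/k}$, where $\mu$ is the M\"obius function. Then $|c_d| \leq 8 \cdot 60^{-d/30}$. If $30 \mid d$, then $c_d < 0$, because the term $k = 30$ dominates the other seven. With $w = 60z$, M\"obius inversion gives
\[ \frac{zR_\psi'(z)}{R_\psi(z)} - \sum_{n=1}^\infty (2^n-2)z^n = \sum_{n=1}^\infty 60^{-n^*}w^n = \sum_{d \text{ smooth}} \frac{c_dw^d}{1-w^d}. \]
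Let $\xi$ be a primitive $30^j$-th root of unity with $j \geq 1$, and put $w = r\xi$. Multiply the right-hand side by $1-r$ and let $r$ increase to $1$. By dominated convergence, the limit is the sum of $c_d/d$ over the smooth multiples $d$ of $30^j$, which is negative. So the logarithmic derivative of $R_\psi(z)$ is unbounded near a dense set of points of the circle $|z| = 1/60$. Hence $R_\psi(z)$ has no meromorphic continuation across any arc of this circle.
\end{proof}

\begin{remark}
The group $G$ is not virtually solvable, by Theorem~\ref{thm:main}, yet $R(\psi) = 1$. So Corollary~\ref{cor:FT} fails for residually finite groups, and the conjecture in \cite{FT} does not extend from automorphisms to injective endomorphisms.
\end{remark}

\subsection{Tamed Reidemeister numbers}

On a virtually polycyclic group, the infinite terms of the sequence $R(\varphi^n)$ can be replaced by integers so that the zeta function becomes rational \cite[Thm.~6.5]{Te}. For the groups of Theorem~\ref{thm:main}, this is no longer possible.

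\begin{proposition}
\label{prop:notaming}
There is a finitely generated metabelian group, linear over $\QQ$, with an automorphism $\varphi$ that has the following property. If $(u_n)$ is a complex sequence with $u_n = R(\varphi^n)$ whenever $R(\varphi^n) < \infty$, then $\exp\sum_{n} u_nz^n/n$ is not rational.
\end{proposition}
\begin{proof}
Let $G = \ZZ[1/6]^2 \rtimes \langle t \rangle$, where $t$ acts by $M$. Let $\varphi$ invert $t$ and act on $\ZZ[1/6]^2$ by $D$, where
\[ M = \begin{pmatrix} 6 & 0 \\ 0 & 1/6 \end{pmatrix}, \qquad D = \begin{pmatrix} 0 & 4 \\ 1 & 0 \end{pmatrix}. \]
For odd $n$, counting as in Step~2 above shows that $R(\varphi^n)$ is the sum of the orders of the cokernels of $I - D^n$ and $I - MD^n$ on $\ZZ[1/6]^2$. Both matrices have determinant $1-4^n$, so
\[ R(\varphi^n) = 2 \cdot 3^{-1-v_3(n)}(4^n-1) \qquad (n \text{ odd}). \]
If the zeta function were rational, then $u_n$ would be a linear combination of finitely many sequences $\lambda_i^n$, where we may include $1$ and $4$ among the $\lambda_i$. Let $N$ be an even multiple of the orders of all roots of unity of the form $\lambda_i/\lambda_j$. By the Skolem--Mahler--Lech theorem \cite[Ch.~2]{EPSW}, on each residue class modulo $N$, a sequence $u_n - c(4^n-1)$ vanishes either identically or only finitely often. Put $k = v_3(N)$. The class of $3^k$ consists of odd numbers. Infinitely many of them have $v_3(n) = k$, and some have $v_3(n) > k$. Taking $c = 2 \cdot 3^{-1-k}$ gives a contradiction.
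\end{proof}

\section{Future work}
\label{sec:future}

Our results leave two natural cases open.

The first is that of automorphisms of finitely generated residually finite groups. The endomorphism in Theorem~\ref{thm:example} is not surjective, and the recursion \eqref{eq:recursion} relies on the fact that it pushes elements into deeper layers. We do not know whether a tame automorphism of such a group always has a rational zeta function. By Proposition~\ref{prop:solvable}, this would follow from the conjecture of Fel'shtyn and Troitsky \cite{FT}.

The second is that of finitely presented groups, which are the ones that arise from compact polyhedra. Our construction imposes infinitely many conditions, and we do not know of a finitely presented group with a tame endomorphism whose zeta function is irrational.

\end{document}
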